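# The Nonlinear Schrödinger Approximation for Capillary-Gravity Water Waves with Unprepared Initial Data: Validity and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional water wave problem on the real line with finite depth and positive surface tension. We prove that the Nonlinear Schrödinger equation describes, over its natural timespan, *every* solution which starts $O(\varepsilon^{3/2})$-close to a wave packet of height $\varepsilon$ with an $H^3$ envelope. Apart from a phase shift caused by long waves in the data, the error is $O(\varepsilon^{3/2})$. For each carrier wave number this holds for all positive Bond numbers but three. If the carrier has an unstable resonance, the envelope must satisfy an integrability condition. We also show that the estimate fails at each of the three Bond numbers, and that neither the integrability condition nor the phase shift can be omitted.

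## 1 Introduction

We consider an irrotational, incompressible, inviscid fluid in the region $-1<y<\eta(x,t)$, $x\in\mathbb R$. Depth and gravity are scaled to one, and $b>0$ is the Bond number. Let $\psi$ be the surface value of the velocity potential and $G(\eta)$ the Dirichlet–Neumann operator. The motion is governed by
$$
\eta_t=G(\eta)\psi,\qquad 
\psi_t=-\eta+b\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}. \tag{1}
$$
We regard (1) as a system for $U=(\eta,u)$, $u=\psi_x$, in $\mathcal H^N=H^{N+1}\times H^{N-1/2}$. Its dispersion relation is
$$
\omega(k)=k\,\alpha(k)\beta(k),\qquad \alpha(k)=(1+bk^2)^{1/2},\qquad \beta(k)=(\tanh k/k)^{1/2}. \tag{2}
$$

Fix $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$, $\mathbf E=e^{i(k_0x-\omega_0t)}$, $X=\varepsilon(x-c_gt)$ and $\tau=\varepsilon^2t$. The wave packet
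$$
\Psi=\varepsilon A^\varepsilon(X,\tau)\,\mathbf E\,\varphi+\text{c.c.},\qquad \varphi=2^{-1/2}\big(\alpha(k_0)^{-1},\beta(k_0)^{-1}\big), \tag{3}
$$
is the leading term of a formal solution if $A$ solves the Nonlinear Schrödinger (NLS) equation
$$
A_\tau=\tfrac i2\,\omega''(k_0)A_{XX}+i\nu|A|^2A; \tag{4}
$$
see [17, 3], and (17) below for $\nu$. In (3), $A^\varepsilon$ is $A$ without its Fourier modes $|\xi|>k_0/(2\varepsilon)$. For $A\in H^s$ this truncation changes $\Psi$ only by $O(\varepsilon^{s+1/2})$ in $H^s$.

Without surface tension, the approximation was justified in [6] for finite depth and in [16, 9] for infinite depth. The deep water results also cover perturbed data, and [9] needs only $A\in H^3$.

Surface tension creates three-wave resonances. We call $k_0$ *unstable* if $\omega_0=\omega(k)+\omega(k_0-k)$ for some $k\in(0,k_0)$, and *stable* otherwise. For spatially periodic solutions, unstable resonances can destroy the approximation [14, 15]. A failure result on the line, for a different amplitude system, is given in [7].

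The result closest to ours is due to Düll [4]. For $A\in H^s$, $s\ge10$, he constructs a solution which stays $O(\varepsilon^{3/2})$-close to the packet for $t\le\tau_0\varepsilon^{-2}$. He excludes an interval of Bond numbers containing all those for which $k_0$ is unstable. He also assumes $c_g\ne1$, $\omega''(k_0)\ne0$ and $\omega(nk_0)\ne n\omega_0$ for $2\le n\le5$. His proof requires data within $O(\varepsilon^{5/2})$ of a fifth order expansion, so it does not apply to the solution whose initial value is the packet itself.

In the present paper we treat all data near the packet. We assume
$$
c_g\ne1,\qquad \omega(2k_0)\ne2\omega_0,\qquad \omega(3k_0)\ne3\omega_0. \tag{5}
$$
Each condition excludes one Bond number. For the first, note that $c_g$ increases with $b$. With $T_1=\tanh k_0$, the other two exclude $bk_0^2=T_1^2/(3-T_1^2)$ and $bk_0^2=T_1^2/3$. For unstable $k_0$ we also need
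$$
\sum_{n\in\mathbb Z}\ \sup\{|A(X,\tau)|:\ n\le X\le n+1,\ 0\le\tau\le\tau_0\}\le C_0. \tag{6}
$$
This sum is finite if $|A|\le C\langle X\rangle^{-\gamma}$ with $\gamma>1$, for instance for solitons.

**Theorem 1.1.** *Let $k_0,b>0$ satisfy (5), and let $N=3l/2$ with an integer $l\ge2$. For all $\tau_0,C_0>0$ there are $\varepsilon_0,C>0$ with the following property. Let $A\in C([0,\tau_0],H^3)$ be a solution of (4) of norm at most $C_0$. If $k_0$ is unstable, assume (6). Let $0<\varepsilon<\varepsilon_0$ and*
$$
\|U_0-\Psi(0)\|_{\mathcal H^N}\le C_0\,\varepsilon^{3/2},\qquad 
\mathfrak m:=\sup_{|I|\le\varepsilon^{-2}}\Big|\int_I\big(U_0-\Psi(0)\big)\,dx\Big|, \tag{7}
$$
*where $I$ runs through intervals. Then the solution of (1) with initial value $U_0$ exists on $[0,\tau_0\varepsilon^{-2}]$, is continuous in $\mathcal H^{N-1}$, and satisfies*
$$
\sup_{0\le t\le\tau_0\varepsilon^{-2}}\|U(t)-\Psi(t)\|_{\mathcal H^N}\le C\big(\varepsilon^{3/2}+\varepsilon^{1/2}\mathfrak m\big). \tag{8}
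$$

By the Cauchy–Schwarz inequality, $\mathfrak m=O(\varepsilon^{1/2})$. So the error is always $O(\varepsilon)$, whereas the packet has norm of order $\varepsilon^{1/2}$. For $U_0=\Psi(0)$ the error is $O(\varepsilon^{3/2})$ in every $\mathcal H^N$.

The horizontal surface velocity used in [4] is $u-\eta_x(\eta_t+\eta_xu)/(1+\eta_x^2)=u+O(\varepsilon^{3/2})$. Hence, for each fixed $b>0$, Theorem 1.1 contains the estimate of [4], with $s\ge3$ in place of $s\ge10$.

The restrictions on $b$, a decay condition and the last term in (8) are all necessary.

**Theorem 1.2.** *Let $k_0,b>0$, and let $A\in C([0,\tau_0],H^3)$ with $A_0=A(\cdot,0)\ne0$.*

**a)** *If $c_g=1$ or $\omega(2k_0)=2\omega_0$, there is $c>0$ such that, for small $\varepsilon$, every solution of (1) on $[0,\tau_0\varepsilon^{-2}]$ satisfies $\sup_t\|U-\Psi\|_{\mathcal H^3}\ge c\,\varepsilon^{1/2}$.*

*In the remaining statements, $A$ solves (4).*

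**b)** *If $\omega(3k_0)=3\omega_0$ and $\int A_0^3\,dX\ne0$, the same holds with the lower bound $c\,\varepsilon$.*

**c)** *Let (5) hold, let $k_0$ be unstable, and let $A_0\ge0$ be non-integrable, for example $A_0=\langle X\rangle^{-1}$. Then the conclusion of Theorem 1.1 is false for all $\varepsilon_0$ and $C$, even if only data with $\mathfrak m\le\varepsilon$ are admitted.*

**d)** *Under the hypotheses of Theorem 1.1, there are data satisfying (7) for which the left-hand side of (8) is at least $c\,\varepsilon$.*

Unlike [4], we do not treat $b=0$ and claim no uniformity as $b\to0$. We prove no upper bound in case b). In case c) we do not decide whether some specially prepared solution still follows the packet.

The plan of the paper is as follows. In Section 2 we choose variables in which all Taylor coefficients of the Hamiltonian have bounded symbols. In Section 3 we derive the NLS equation from the exact solution, so that no higher order approximation is needed. Section 4 contains the error estimates. Their main ingredient is an energy weight which vanishes at $k_0$ and, for stable $k_0$, is additive on *all* resonant triads. It controls the interaction of the error with itself, which is not negligible for errors of size $\varepsilon^{3/2}$. For unstable $k_0$ we use in addition that the decay products of a wave always travel more slowly than that wave. Theorem 1.2 is proven in Section 5.

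Several tools come from earlier work. Correction terms in energies go back to [1, 8] and are used in [4]. Weights based on Manley–Rowe relations appear in [14, 5], and invariants which are additive on a whole resonant manifold in [18]. Time derivatives serve as commuting fields for water waves in [13]. Our monotone spatial weight is Kato's [10]. Convective amplification in three-wave systems is classical [11], and it has been expected that different group velocities help for localized envelopes; compare [15, 7].

**Notation.** We write $f(x)=\int\hat f(k)e^{ikx}dk$, $D=-i\partial_x$ and $\langle k\rangle=(1+k^2)^{1/2}$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For functions of $x$, the symbol $O(\cdot)$ refers to this norm unless stated otherwise. We set $\|f\|_{W^s}=\int\langle k\rangle^s|\hat f|\,dk$ and $W=W^0$. The function $\chi\in C_c^\infty((-2,2),[0,1])$ is even and equals $1$ on $[-1,1]$.

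## 2 The water wave problem in the Hamiltonian formulation

By [17], system (1) reads $\eta_t=-\partial_x\,\delta H/\delta u$, $u_t=-\partial_x\,\delta H/\delta\eta$, where
$$
H=\int\tfrac12\psi\,G(\eta)\psi+\tfrac12\eta^2+b\big(\sqrt{1+\eta_x^2}-1\big)\,dx .
$$
Put $v_\pm=(\alpha(D)\eta\pm\beta(D)u)/\sqrt2$ and $v=(v_+,v_-)$. Then $\|v\|_{H^N}\sim\|U\|_{\mathcal H^N}$ and
$$
v_t=J\nabla H(v),\qquad J=-i\operatorname{diag}\big(\omega(D),-\omega(D)\big). \tag{9}
$$

A *mode* is a pair $\mathbf k=(k,j)$ with $j=\pm1$. We set $-\mathbf k=(-k,j)$, $\omega(\mathbf k)=j\omega(k)$ and $\hat v(\mathbf k)=\hat v_j(k)$. A bare $k$ denotes the right-moving mode $(k,+)$, and scalar functions are regarded as right-moving. For a symmetric symbol $f$ let
$$
\mathcal F_n[f]=\frac{2\pi}{n!}\sum_{j_1,\dots,j_n}\int_{k_1+\dots+k_n=0}f(\mathbf k_1,\dots,\mathbf k_n)\,\hat v(\mathbf k_1)\cdots\hat v(\mathbf k_n).
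$$
We denote by $k_{(1)}\ge k_{(2)}\ge\dots$ the ordered numbers $\langle k_i\rangle$, and put $k_{\min}=\min|k_i|$ and $\Omega=\sum_i\omega(\mathbf k_i)$. The notation $f\lesssim_ng$ means $|f|\le n!\,C^ng$.

**Lemma 2.1.** *For small $\|v\|_W$ we have $H=\frac12\|v\|^2+\sum_{n\ge3}\mathcal F_n[h_n]$ with smooth, real, even symbols $h_n\lesssim_n1$. Moreover,*
$$
h_3=\sum_{\rm cyclic}\frac{j_2j_3\,(1+\tanh k_2\tanh k_3)}{2\sqrt2\,\alpha(k_1)\beta(k_2)\beta(k_3)},\qquad |h_3|\lesssim k_{(1)}^{-1/2}k_{(3)}^{1/2}. \tag{10}
$$
*In particular, $h_3>0$ on triples of right-moving modes.*

**Proof.** As in [12], flatten the fluid by $y=z+(1+z)\eta$. Let $w_0$ be the velocity field belonging to $u$ in the flat strip, so that $\|\hat w_0(k)\|_{L^2_z}=\beta(k)|\hat u(k)|$. Twice the kinetic energy is the minimum of $((I+\mathsf Q)w,w)$ over $w=w_0+\nabla f$ with $f|_{z=0}=0$, where
$$
I+\mathsf Q=\begin{pmatrix}1+\eta&-(1+z)\eta_x\\ -(1+z)\eta_x&(1+(1+z)^2\eta_x^2)/(1+\eta)\end{pmatrix}.
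$$
Let $\Pi$ be the orthogonal projection onto these gradients $\nabla f$. Since $\Pi w_0=0$, the minimum is
$$
\|w_0\|^2+\big(\mathsf Q(I+\Pi\mathsf Q)^{-1}w_0,w_0\big).
$$
The symbol $\Pi(k)$ is an orthogonal projection in $L^2_z$. It is smooth in $k$ by Poincaré's inequality. Expand the Neumann series and $\mathsf Q$. Each factor $\eta$ or $\eta_x$ costs at most $C\alpha(k_i)$, and each of the two factors $u$ costs $\beta(k_i)$. The surface energy is a power series in $\eta_x$. This gives $h_n\lesssim_n1$. Since $H$ is real and invariant under $v(x)\mapsto v(-x)$, the symbols are even and real.

The cubic part of $H$ is $\frac12\int\eta\,(u^2-(G(0)\psi)^2)\,dx$, see [2], which yields the formula for $h_3$. The displayed summand obeys the bound in (10) if $|k_1|$ is one of the two largest frequencies. Otherwise $k_2k_3\le0$, and its numerator decays exponentially in $k_{(1)}$. ∎

With $\mathcal L=\partial_t-J$, equation (9) becomes $\mathcal Lv=Q(v,v)+J\nabla H_{\ge4}(v)$. Here $Q$ has the symbol $-\frac i2\omega(\mathbf k)h_3(-\mathbf k,\mathbf k_1,\mathbf k_2)$, with output $\mathbf k$ and inputs $\mathbf k_1,\mathbf k_2$.

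We constantly use Young's inequality. A multilinear operator with bounded symbol maps $W\times\dots\times W$ to $W$. If one factor is in $L^2$, the result is in $L^2$. If two are, it has a bounded Fourier transform.

If a bilinear operator $Q'$ has the symbol $q$, its *normal form* $B$ has the symbol $iq/\Omega(-\mathbf k,\mathbf k_1,\mathbf k_2)$ and satisfies
$$
\mathcal LB(f,g)=Q'(f,g)+B(\mathcal Lf,g)+B(f,\mathcal Lg). \tag{11}
$$

**Existence and uniqueness.** We prove our a priori estimates for the Galerkin system in which $J$ and $v(0)$ are cut off to $|k|\le\Lambda$. This is an ordinary differential equation, and all bounds will be uniform for large $\Lambda$.

Suppose that $v,v'$ are small in $H^3$ and solve (9) or such a truncation. Then $w=v-v'$ satisfies $w_t=J\mathcal Aw+\mathrm{res}$ with $\mathcal A=\int_0^1H''(v'+\theta w)\,d\theta$ and $\mathrm{res}=O(\Lambda^{-3/2})$, where $\Lambda$ is the smaller cut-off. On $L^2$, the operator $\mathcal A$ is symmetric and close to the identity. Also $\mathcal A_t$ is bounded, because $v_t,v_t'\in W$. Gronwall's inequality for $(\mathcal Aw,w)$ gives uniqueness of small solutions and convergence of the Galerkin solutions in $L^2$, hence in $H^{N-1}$.

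We need the following form of the standard bilinear estimate for transversal waves. For a time interval $I$ let $\|f\|_I=\sup_I\|f\|+\int_I\|\mathcal Lf\|\,dt$.

**Lemma 2.2.** *Let the spectra of $f$ and $g$ lie in two compact intervals of modes on which the group velocity has disjoint ranges. Then every trilinear form $T$ with bounded symbol satisfies*
$$
\int_I|T(f,g,h)|\,dt\lesssim|I|^{1/2}\|f\|_I\|g\|_I\sup_I\|h\|.
$$

**Proof.** The map $(k_1,k_2)\mapsto(k_1+k_2,\omega(\mathbf k_1)+\omega(\mathbf k_2))$ is injective, and its Jacobian is bounded away from zero. Suppose $\mathcal Lf=\mathcal Lg=0$. By Plancherel's theorem, a bilinear expression in $f,g$ with bounded symbol then has $L^2_{t,x}$-norm $\lesssim\|f\|\|g\|$. Duhamel's formula and Minkowski's inequality give the bound $\|f\|_I\|g\|_I$ in general. Now apply the Cauchy–Schwarz inequality. ∎

**Lemma 2.3.** *There is $k_L\ge0$ such that $0<\omega'<1$ on $(0,k_L)$ and $\omega'>1$ on $(k_L,\infty)$. There is an analytic decreasing involution $k\mapsto k^*$ of $(0,k_L)$ with the following property, where $S(k)=k+k^*$. Up to order and a common sign, the triples with $\sum k_i=0$ and $\Omega=0$ are the trivial ones, $((0,j'),\mathbf k,-\mathbf k)$, and the triads $((k,j),(k^*,j),(-S(k),j))$. Furthermore,*
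$$
\omega'(S(k))>\max\{\omega'(k),\omega'(k^*)\}, \tag{12}
$$
$$
|\Omega|\gtrsim k_{\min}\,k_{(1)}^{1/2}\quad\text{for all triples with large }k_{(1)}. \tag{13}
$$

**Proof.** We first show that on $(0,\infty)$ the function $\omega''$ is positive for $b\ge1/3$, and changes sign once, from negative to positive, for $b<1/3$. This fact is also used in [4].

Put $f=\omega^2$, $y=2k$, $b'=b/4$, $c_1=\cosh2y-1$, $c_2=y\sinh y$ and $c_3=y^2(2\cosh y-1)$. Then $\omega''$ has the sign of
$$
8\cosh^4k\,(2ff''-f'^2)=-(c_1-4c_2+2c_3)+b'y^2(6c_1+16c_2-4c_3)+b'^2y^4(3c_1+12c_2-2c_3).
$$
The coefficients of $y^n/n!$ in the three brackets are $0,48,32$ for $n=2$. For even $n\ge4$ they are
$$
2^n+4n(n-2),\qquad6\cdot2^n-8n(n-3),\qquad3\cdot2^n-4n(n-4).
$$
So the coefficient of $y^n$ in the whole expression is a positive multiple of $-1+b'r_n+b'^2r_n'$. For $n=4,6,8,10$ we find
$$
(r_n,r'_n)=(12,0),\ (12,72),\ (30,180),\ (570/7,540).
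$$
After division by $2^n$, the first of the three sequences above decreases for $n\ge6$, and the other two increase. Hence $r_n$ and $r_n'$ continue to increase, and tend to infinity. The power series therefore has no sign change for $b\ge1/3$ and exactly one otherwise, which proves the claim. Since $\omega'(0)=1$, the claim also yields $k_L$.

For $k>0$, the function $F(y)=\omega(k+y)-\omega(y)-\omega(k)$ vanishes at $0$ and tends to infinity. By the claim, $F'$ changes sign at most once on $(0,\infty)$, from negative to positive. Thus $F$ has a positive zero $k^*$ exactly when $F'(0)=\omega'(k)-1<0$. This zero is unique and $F'(k^*)>0$. Symmetry and the implicit function theorem give (12) and the properties of $k^*$. Since $\omega$ is increasing, there are no other non-trivial zeros of $\Omega$.

For $0\le k_1\le k_2$ and large $k_2$ we have $\int_0^{k_1}(\omega'(k_2+y)-\omega'(y))\,dy\gtrsim k_1k_2^{1/2}$. Other choices of signs only enlarge $|\Omega|$. This proves (13). ∎

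Note that $S\to k_L$ at both ends of $(0,k_L)$. Hence $S^{-1}(\kappa)$ is finite for $0<\kappa\ne k_L$. The resonant pairs of inputs for such an output $\kappa$ are
$$
\{(0,\pm),\kappa\},\qquad\{S(\kappa),-\kappa^*\}\ \text{ if }\kappa<k_L,\qquad\{k,k^*\}\ \text{ for }k\in S^{-1}(\kappa). \tag{14}
$$
Let $Z(\kappa)$ be the finite set of first members of these pairs. By Lemma 2.3, *their group velocities differ from $\omega'(\kappa)$*. Fix small intervals, called windows, around the points of $Z(\kappa)$. By compactness and (13), for outputs close enough to $\kappa$ we have $|\Omega|\gtrsim1$ unless one input lies in a window and the other is right-moving.

We put $\mathcal D=S^{-1}(k_0)$. Thus $k_0$ is unstable exactly when $\mathcal D\neq\emptyset$.

## 3 The derivation of the NLS approximation

We fix constants $1\gg\delta_1\gg\delta\gg\delta_2>0$, depending only on $k_0$ and $b$. Let $\mathbb 1_\delta$ be the projection onto the *band* of right-moving modes with $|k-k_0|\le\delta$. For a solution $v$, exact or truncated, set
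$$
p=\mathbb 1_\delta v,\qquad P=(p+\bar p,0),\qquad r=v-P.
$$
Let $d(k,+)=\min\{1,||k|-k_0|\}$ and $d(k,-)=1$, and put
$$
\|v\|_*=\|d(D)\langle D\rangle^Nv\|,\qquad\Delta=\|v\|_*+\varepsilon^{3/2}.
$$
We work on an interval $[0,t_1]\subset[0,\tau_0\varepsilon^{-2}]$ on which
$$
\|p\|\le K\varepsilon^{1/2},\qquad\|p\|_W\le K\varepsilon,\qquad\Delta\le M\varepsilon^{3/2}. \tag{15}
$$
*Constants in $\lesssim$ and $O(\cdot)$ may depend on $K$, but not on $M$. Dependence on $M$ is marked by a subscript.* We always take $\varepsilon$ small in terms of $K$ and $M$. In particular $\Delta\le\varepsilon$, $\|r\|_{H^N}\lesssim\Delta$ and $\|v\|_{W^2}\lesssim\varepsilon$.

Put $\mu_j=h_3(k_0,-k_0,(0,j))$ and $\mu_j'=h_3(k_0,k_0,(-2k_0,j))$. The bound waves generated by $p$ are
$$
v^{\rm b}_j=s_j|p|^2+s_j'(p^2+\bar p^2),\qquad s_j=\frac{j\mu_j}{c_g-j},\qquad s'_j=-\frac{\mu_j'}{2}\Big(1-\frac{2\omega_0}{j\omega(2k_0)}\Big)^{-1}. \tag{16}
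$$
Their action on $p$, together with the cubic terms, gives the coefficient in (4):
$$
\nu=-\omega_0\Big(\tfrac12h_4(k_0,k_0,-k_0,-k_0)+\sum_j(\mu_js_j+\mu_j's_j')\Big). \tag{17}
$$
We set $R=r-v^{\rm b}$ and $V=P+R=v-v^{\rm b}$. Then $\|v^{\rm b}\|_W\lesssim\varepsilon^2$ and $\|R\|_{H^N}\lesssim\Delta$.

**Lemma 3.1.** *Assume the first two conditions in (5), the first two bounds in (15), and $\Delta\le\varepsilon$. Then:*

**a)** $\mathcal Lp=i\nu|p|^2p+\mathbb 1_\delta Q(V,V)+O(\varepsilon^2\Delta)$.

**b)** $\mathcal LV=O(\varepsilon\Delta)$.

**c)** *On $|k|\le k_0/2$ we have $\mathcal LR=\partial_xF_1+F_2$ with*
$$
\|F_1\|\lesssim\varepsilon\Delta,\qquad\|\hat F_1\|_{L^\infty}\lesssim\varepsilon^{1/2}\Delta,\qquad\|F_2\|\lesssim\varepsilon^2\Delta,\qquad\|F_2\|_{L^1}\lesssim\varepsilon^{3/2}\Delta .
$$

**Proof.** In $\mathcal Lv$, the terms of degree at least four and the cubic terms containing $r$ are $O(\varepsilon^2\Delta)$. Also
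$$
Q(v,v)=Q(V,V)+2Q(v^{\rm b},P)+O(\varepsilon^2\Delta).
$$
A smooth symbol acting on $n$ factors $p,\bar p$ may be *frozen* at $\pm k_0$. This changes the symbol by $O(\sum d(k_i))$, and hence the term by $O(\varepsilon^{n-1}\Delta)$. For the same reason $\mathbb 1_\delta$ may be dropped in front of $|p|^2p$. Freezing the terms which are cubic in $P$ gives a).

Next, $\mathcal Lv=Q(P,P)+O(\varepsilon\Delta)$, and $Q(P,P)$ has no spectrum in the band. So $\mathcal Lp=O(\varepsilon\Delta)$. Freezing and (16) give $\mathcal Lv^{\rm b}=Q(P,P)+O(\varepsilon\Delta)$, which proves b).

On $|k|\le k_0/2$ we have, modulo terms of the form $\partial_xF_1$,
$$
(\mathcal Lv)_j=-j\mu_j\,\partial_x|p|^2,\qquad(\mathcal Lv^{\rm b})_j=s_j(j-c_g)\,\partial_x|p|^2+2s_j\operatorname{Re}(\bar p\,\mathcal Lp).
$$
For the second formula we froze the smooth symbol $(\omega(k_1)+\omega(k_2))/(k_1+k_2)$, whose value at $(k_0,-k_0)$ is $c_g$. The terms $\partial_x|p|^2$ cancel by (16), and the last term has the bounds stated for $F_2$. ∎

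## 4 The error estimates

In this section we assume (5), (7) and (15), and $A$ solves (4). Condition (6) enters only in Lemma 4.6.

### 4.1 The error in the wave packet

Let $\rho=\chi(D/(M^2\varepsilon))R$, so that $\|\rho\|_W\lesssim_M\varepsilon^2$. These long waves shift the phase of the packet. We define
$$
\Theta(x,t)=\omega_0\sum_j\mu_j\int_0^t\rho_j(x-c_g(t-t'),t')\,dt',\qquad 
\Theta_0(x,t)=\sum_j\frac{\omega_0\mu_j}{c_g-j}\int_{x-c_gt}^{x-jt}\rho_j(y,0)\,dy,
$$
and $p_a=\varepsilon A(X,\tau)e^{-i\Theta}\mathbf E$.

**Lemma 4.1.** *We have $\|\Theta_0\|_{L^\infty}\lesssim\mathfrak m+\varepsilon$ and $\|\Theta-\Theta_0\|_{L^\infty}\lesssim_M\varepsilon$. Moreover, $p=p_a+z+B_0$ with*
$$
\|(D-k_0)p_a\|_W+\|B_0\|_W\lesssim\varepsilon^2,\qquad\|z\|+\|B_0\|\lesssim_M\varepsilon^{3/2},\qquad\|\mathcal Lz\|\lesssim_M\varepsilon^3 .
$$

**Proof.** *The phase.* The function $\rho(0)$ arises from $U_0-\Psi(0)$ and $v^{\rm b}(0)$ by convolution with kernels bounded in $L^1$. Since $\|v^{\rm b}\|_{L^1}\lesssim\varepsilon$, the bound for $\Theta_0$ follows.

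Lemma 3.1 c) and $\alpha\beta=1+O(k^2)$ give
$$
(\partial_t+j\partial_x)\rho_j=\partial_xF_1'+F_2',\qquad\|F_1'\|_{L^\infty}+\|F_2'\|_{L^1}\lesssim_M\varepsilon^3 .
$$
Integrating over the triangle with vertices $(x,t)$, $(x-c_gt,0)$ and $(x-jt,0)$ yields $|\Theta-\Theta_0|\lesssim_M\varepsilon$.

Both phases have spectrum in $|k|\le2M^2\varepsilon$, and $|\partial_x\Theta_0|\lesssim\|\rho(0)\|_W$. By Bernstein's inequality, $|\partial_X^n\Theta|\lesssim_M\varepsilon$ for $n=1,2,3$. Hence the $H^3$-norm of $Ae^{-i\Theta}$ in the variable $X$ is at most $2C_0$, which gives the bound for $p_a$. Taylor expansion of $\omega$ at $k_0$ and (4) give
$$
\mathcal Lp_a=i\nu|p_a|^2p_a-i\omega_0\sum_j\mu_j\rho_j\,p_a+O_M(\varepsilon^{7/2}). \tag{18}
$$

*The quadratic terms.* Take windows of radius $\delta_1$ around $Z(k_0)$ and write
$$
\mathbb 1_\delta Q(V,V)=2\cdot\mathbb 1_\delta Q(\rho,V_+)+Q_{\rm res}+Q_{\rm nr}.
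$$
Here $Q_{\rm res}$ contains the interactions of a right-moving input with an input in a window not centred at $0$. Freezing the symbol shows that the first term is $-i\omega_0\sum_j\mu_j\rho_jp+O_M(\varepsilon^{7/2})$.

Let $B_0$ be the normal form of $Q_{\rm nr}$, evaluated at $(V,V)$. Its symbol is bounded, except when one input satisfies $M^2\varepsilon\le|k_1|\le\delta_1$. There it is $O(1/|k_1|)$, because $c_g\ne1$. Let $f^\sharp$ be the function whose Fourier transform is $|\hat f(k)|/|k|$ on this range and zero elsewhere. By the Cauchy–Schwarz inequality and Lemma 3.1 c),
$$
\|R^\sharp\|_W\lesssim(M^2\varepsilon)^{-1/2}\Delta\le\varepsilon,\qquad\|(\mathcal LR)^\sharp\|\lesssim\varepsilon\Delta .
$$
With (11) and Lemma 3.1 b), we obtain $\|B_0\|_W\lesssim\varepsilon^2$, $\|B_0\|\lesssim\varepsilon^{3/2}$ and $\mathcal LB_0=Q_{\rm nr}+O(\varepsilon^2\Delta)$.

*The remainder.* By Lemma 3.1 a) and (18), $z=p-p_a-B_0$ satisfies
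$$
\mathcal Lz=Q_{\rm res}+O_M(\varepsilon^2\|z\|+\varepsilon^{7/2}),\qquad z(0)=O(\varepsilon^{3/2}).
$$
If $k_0<k_L$, then $k_0^*\ne k_0$ by (5). So by (14), both inputs of $Q_{\rm res}$ belong to $R$, and $\|Q_{\rm res}\|\lesssim_M\varepsilon^3$.

Let $\phi$ be a free wave of norm one with spectrum in the band. On intervals $I$ of length $\varepsilon^{-1}$ we have $\|R\|_I\lesssim_M\varepsilon^{3/2}$. Apply Lemma 2.2 to $\bar\phi$ and the input in the window. Summation over $O(\varepsilon^{-1})$ intervals gives
$$
\int_0^t|(Q_{\rm res},\phi)|\,dt'\lesssim_M\varepsilon^{-1}\varepsilon^{-1/2}\varepsilon^3=\varepsilon^{3/2}.
$$
By duality, the Duhamel integral of $Q_{\rm res}$ is $O_M(\varepsilon^{3/2})$. Gronwall's inequality gives the bound for $z$, and that for $\mathcal Lz$ follows. ∎

### 4.2 The construction of the energy

**Lemma 4.2.** *There is a smooth odd function $a(\mathbf k)$ with $a/\omega\sim d^2\langle k\rangle^{2N}$ and $a=\omega^{2l+1}$ for large $|k|$, such that*
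$$
a(\mathbf k_1)+a(\mathbf k_2)+a(\mathbf k_3)=\Omega\lambda+\lambda_{\rm res}\qquad\text{on }k_1+k_2+k_3=0. \tag{19}
$$
*Here $\lambda$ and $\lambda_{\rm res}$ are smooth, real and symmetric, and $\lambda$ is even. If $k_0$ is stable, then $\lambda_{\rm res}=0$. Otherwise $\lambda_{\rm res}$ is supported on right-moving triples which, up to order and sign, satisfy $|k_1-k|\le\delta_2$ and $|k_2-k^*|\le\delta_2$ for some $k\in\mathcal D$.*

**Proof.** Choose a smooth $\chi_0\ge0$, supported in a very small interval around $k_0\neq k_L$, with $1-\chi_0\sim d^2$ on $k>0$. Put $\zeta_0=\omega\chi_0$ and
$$
\zeta_1(k)=\sum_{n\ge0}2^{-n}\zeta_0\big((S^n(k))^*\big),
$$
where undefined terms are zero.

If $k_0>k_L$, then $\zeta_1=0$. Otherwise the first term is supported in a small compact interval $I_0\subset(0,k_L)$ around $k_0^*$. Preimages under $S$ of compact subsets of $(0,k_L)$ are compact. Also $S(k)-k\ge(\max I_0)^*$ for $k\le\max I_0$. Hence the sum is finite and $0\le\zeta_1\in C_c^\infty((0,k_L))$. It vanishes near $k_0$, since $k_0\ne k_0^*$ and $S(k_0)>k_0^*$.

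Fix $k_\infty>2k_L+2k_0$. For $0\le k\le k_\infty$ let
$$
a(k,+)=\omega(k)-\zeta_0(k)+\zeta_1(k),\qquad a(k,-)=-\omega(k).
$$
For larger $k$, continue $a/\omega$ smoothly and positively so that it equals $\omega^{2l}$ for $k\ge2k_\infty$. Extend $a$ as an odd function.

We have $\zeta_1(k)=\zeta_0(k^*)+\frac12\zeta_1(S(k))$ and $S(k^*)=S(k)$. Therefore
$$
a(k)+a(k^*)-a(S(k))=\zeta_0(S(k)).
$$
The right-hand side vanishes unless $k$ is close to $\mathcal D$. On all other zeros of $\Omega$, the sum $\sum a(\mathbf k_i)$ is zero as well. Let $\lambda_{\rm res}$ be this sum times a smooth, even, symmetric cut-off which has the required support and equals one near the exceptional triads.

It remains to divide $\sum a(\mathbf k_i)-\lambda_{\rm res}$ by $\Omega$. This function vanishes wherever $\Omega$ does. By (12), $\nabla\Omega\ne0$ at the triads. The same holds at the trivial zeros unless $|k|\in\{0,k_L\}$, and near those triples $a=\omega$. So the quotient is smooth. ∎

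Use (9) to express $v^{(n)}=\partial_t^nv$ through $v$, and set
$$
E=\tfrac12\big(H''(v)v^{(l)},v^{(l)}\big)+\tfrac12\big((a/\omega-\omega^{2l})(D)v,v\big).
$$

**Lemma 4.3.** *We have $E=\frac12((a/\omega)(D)v,v)+\sum_{n\ge3}\mathcal F_n[e_n]$ and $\frac d{dt}E=\sum_{n\ge3}\mathcal F_n[if_n]$, with real symbols*
$$
e_n\lesssim_nk_{(1)}^{2N},\qquad f_n\lesssim_nk_{(1)}^{2N}k_{(3)}^{3/2},\qquad f_3=h_3\sum_ia(\mathbf k_i)-\Omega e_3 .
$$
*For large $k_{(1)}$, moreover, $|f_3|\lesssim k_{\min}\,k_{(1)}^{2N-1/2}k_{(3)}$.*

**Proof.** Consider the first summand of $E$. Its part of degree $n$ is a sum of polynomially many terms. Each is built from symbols $h_m$ and $2l$ factors $J$, and each $J$ acts on a partial sum of the $k_i$. This gives the bound for $e_n$ and shows that $e_n$ is real.

Differentiating (9) gives $\partial_tv^{(l)}=J(H''(v)v^{(l)}+F)$. Here $F$ is a linear combination of terms
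$$
(\nabla H)^{(m)}(v)[v^{(l_1)},\dots,v^{(l_m)}],\qquad m\ge2,\quad l_i\ge1,\quad \textstyle\sum l_i=l.
$$
Since $J$ is skew, the time derivative of the first summand is
$$
\tfrac12H'''(v)[v^{(1)},v^{(l)},v^{(l)}]+\big(H''(v)v^{(l)},JF\big). \tag{20}
$$
Every term in (20) contains $2l+1$ factors $J$ and at least three differentiated copies of $v$. After expansion, one of these copies contains neither of the two largest frequencies. Its outermost $J$ is $O((nk_{(3)})^{3/2})$, which gives the bound for $f_n$.

The cubic symbol of (20) is $h_3\,\omega(\mathbf k_1)\omega(\mathbf k_2)\omega(\mathbf k_3)$ times a polynomial of degree $2l-2$ in the $\omega(\mathbf k_i)$. By (10), it obeys the last bound of the lemma.

The second summand of $E$ contributes $h_n\sum_i(a-\omega^{2l+1})(\mathbf k_i)$ to $f_n$. This obeys the same bounds, since $a-\omega^{2l+1}$ is smooth, odd and compactly supported. The formula for $f_3$ follows by differentiating the quadratic and cubic parts of $E$. ∎

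Let $c_3=h_3\lambda-e_3$ for $k_{(1)}\le\varepsilon^{-2}$ and $c_3=0$ otherwise. At large frequencies $h_3\lambda-e_3=f_3/\Omega$, so (13) yields
$$
|c_3|\lesssim k_{(1)}^{2N-1}k_{(3)}. \tag{21}
$$

Let $i\tilde f_4$ be the quartic symbol of $\frac d{dt}(E+\mathcal F_3[c_3])$. Then $\tilde f_4$ is real, and it is odd because the functional is real. On any fixed bounded set it is smooth and, for small $\varepsilon$ and large $\Lambda$, independent of both.

Let $\Sigma$ be the set of quadruples in which three modes lie in the band or its reflection, while the fourth has $d>3\delta$. On $\Sigma$, $|\Omega|$ is close to $2\omega_0$ or to $|3\omega_0\pm\omega(3k_0)|$, so it is bounded below by (5). Put $c_4=\tilde f_4/\Omega$ on $\Sigma$ and $c_4=0$ elsewhere. Our final energy is
$$
\mathcal E=E+\mathcal F_3[c_3]+\mathcal F_4[c_4].
$$

### 4.3 The energy estimates

**Lemma 4.4.** *For a constant $C$ independent of $M$ we have $\mathcal E+C\varepsilon^3\sim\Delta^2$. Moreover,*
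$$
\frac d{dt}\mathcal E=\mathcal F_3[ih_3\lambda_{\rm res}]+O(\varepsilon^2\Delta^2).
$$

**Proof.** Let $f\lesssim_nk_{(1)}^{2N}k_{(3)}^2$, and insert $v=P+r$ in $\mathcal F_n[f]$. The parts with at least two factors $r$, with one, and with none are bounded, respectively, by
$$
(C\varepsilon)^{n-2}\Delta^2,\qquad(C\varepsilon)^{n-2}\varepsilon^{1/2}\Delta,\qquad(C\varepsilon)^{n-1}. \tag{22}
$$
Indeed, $k_{(1)}\le nk_{(2)}$. So either the two largest frequencies belong to $r$, or all frequencies are $O(n)$. We estimate two factors in $H^N$ and the others in $W^2$. The third part vanishes for $n=3$ and $n=5$, since the frequencies cannot add up to zero.

It follows that $\mathcal E=\frac12((a/\omega)(D)v,v)+O(\varepsilon\Delta^2+\varepsilon^{3/2}\Delta)$. This gives the first assertion. We now examine $\frac d{dt}\mathcal E$ degree by degree.

*Degree three.* The symbol is $i(f_3-\Omega c_3)$. By (19), it equals $ih_3\lambda_{\rm res}$ for $k_{(1)}\le\varepsilon^{-2}$. For $k_{(1)}>\varepsilon^{-2}$ it is $O(\varepsilon k_{(1)}^{2N}k_{(3)}^2)$, and two factors are $r$. That part is $O(\varepsilon^2\Delta^2)$.

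*Degree four.* By (10), the symbol of $Q$ is $O(\langle k\rangle k_{(3)}^{1/2})$. Together with (21) and Lemma 4.3, this gives $|\tilde f_4|\lesssim k_{(1)}^{2N}k_{(3)}^{3/2}$. So the terms with at least two factors $r$ are $O(\varepsilon^2\Delta^2)$. The terms on $\Sigma$ are cancelled by $c_4$.

The remaining terms have the right-moving frequencies
$$
k_0+\kappa_1,\quad k_0+\kappa_2,\quad-k_0-\kappa_3,\quad-k_0-\kappa_4,\qquad\kappa_1+\kappa_2=\kappa_3+\kappa_4,\quad|\kappa_i|\le3\delta.
$$
There $\tilde f_4$ is symmetric in $(\kappa_1,\kappa_2)$ and in $(\kappa_3,\kappa_4)$. Being odd, it changes sign when the two pairs are exchanged. Hence it vanishes at $\kappa=0$, and its linear part is a multiple of $\kappa_1+\kappa_2-\kappa_3-\kappa_4=0$. Therefore
$$
|\tilde f_4|\lesssim\sum_i\kappa_i^2\lesssim\sum_{i\ne i'}|\kappa_i||\kappa_{i'}|,
$$
and these terms are $O(\|v\|_W^2\|v\|_*^2)=O(\varepsilon^2\Delta^2)$.

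*Degree $n\ge5$.* Inserting $J\nabla H_{\ge4}$ in $\mathcal F_3[c_3]$ loses half a derivative. Because of the cut-off in $c_3$, this costs at most a factor $\varepsilon^{-1}$. If at most one factor is $r$, it costs only a power of $n$. By (22), the total is
$$
\lesssim\varepsilon^{-1}\varepsilon^3\Delta^2+\varepsilon^{7/2}\Delta+\varepsilon^5\lesssim\varepsilon^2\Delta^2 .\qquad∎
$$

### 4.4 The unstable resonances and the proof of Theorem 1.1

For $k\in\mathcal D$ put $\chi_k=\chi((D-k)/\delta_2)$. We call $f$ *almost free* if $\|f\|\lesssim_M\varepsilon^{3/2}$ and $\|\mathcal Lf\|\lesssim_M\varepsilon^3$. By Lemma 4.1, $z$ is almost free.

**Lemma 4.5.** *For $k\in\mathcal D$ there is $y_k=\chi_kv_++O(\varepsilon\Delta)$, with spectrum within $2\delta_2$ of $k$, such that*
$$
\mathcal Ly_k=p_a\,m_k(D)\bar y_{k^*}+\chi_k\mathcal N_k+O(\varepsilon^2\Delta). \tag{23}
$$
*Here $m_k\in C_c^\infty$ and $m_k(-k^*)=-i\omega(k)h_3(k,k^*,-k_0)$. The term $\mathcal N_k$ is a finite sum of bilinear expressions in $(f,R)$ with bounded symbols. Each $f$ is almost free and has its spectrum within $\delta$ of a point of $Z(k)$.*

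**Proof.** Products of two or three factors $P$ do not reach the frequency $k$. Hence $\chi_k\mathcal Lv_+=\chi_kQ(V,V)_++O(\varepsilon^2\Delta)$. Take windows of radius $\delta$ around
$$
Z(k)=\{k_0,(0,\pm)\}\cup S^{-1}(k).
$$
Define $y_k$ by subtracting from $\chi_kv_+$ the normal form of all interactions other than those of a window with a right-moving input. This normal form has a bounded symbol and contains a factor $R$, so it is $O(\varepsilon\Delta)$. By (11) and Lemma 3.1 b), the new terms are $O(\varepsilon^2\Delta)$.

The window at $k_0$ contributes $2\chi_kQ(p,R_+)$, where $p=\mathbb 1_\delta(p_a+z+B_0)$. The part with $B_0$ is $O(\varepsilon^2\Delta)$, and the part with $z$ belongs to $\mathcal N_k$. In the part with $p_a$ we freeze the first frequency at $k_0$. By Lemma 4.1 this costs $O(\varepsilon^2\Delta)$. Since $\chi$ is even, we obtain the first term of (23).

Let $w$ be the part of $v$ in one of the other windows. Then $\mathcal Lw$ is the corresponding part of $Q(P,P+2r)+Q(r,r)+O(\varepsilon^2\Delta)$. The first of these terms has a normal form $B$ with bounded symbol. For the windows at $0$, the factor $\omega(\mathbf k)$ in $Q$ cancels the zero of $\Omega$, since $c_g\neq1$. For outputs in $S^{-1}(k)$, all frequencies in (14) have modulus less than $k_0$.

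The inputs of $B$ avoid the spectrum of $v^{\rm b}$. Thus (11) and Lemma 3.1 b) show that $f=w-B$ is almost free. In the window, $R-f$ has $W$-norm $O(\varepsilon^2)$. Replacing $R$ by $f$ there costs $O(\varepsilon^2\Delta)$. ∎

Assume (6), and let $g_n$ denote the summands in (6). The smooth function $g(X)=e^2\sum_ng_ne^{-\langle X-n\rangle}$ is bounded and integrable, and satisfies $|A|\le g$ and $|g'|\le g$. We set
$$
Y(t)^2=\varepsilon\sum_{k\in\mathcal D}\int_0^t\|\sqrt g\,\chi_kv_+\|^2\,dt' .
$$

**Lemma 4.6.** *If $Y\le M\varepsilon^{3/2}$ on $[0,t_1]$, then on this interval*
$$
Y(t)^2+\int_0^t\big|\mathcal F_3[ih_3\lambda_{\rm res}]\big|\,dt'\lesssim\varepsilon^3+\varepsilon^2\int_0^t\Delta^2\,dt' .
$$

**Proof.** For $m\in C_c^\infty$ and functions $\phi(X)$ we use the operator bounds
$$
[m(D),\phi]=O(\varepsilon\|\phi'\|_{L^\infty}),\qquad i[m(D),\phi]=\varepsilon\phi'm'(D)+O(\varepsilon^2\|\phi''\|_{L^\infty}).
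$$
Let $\vartheta(X)=\exp(L\int_{-\infty}^Xg)$, which is bounded above and below. By (12), $\omega'-c_g\le-c<0$ on the spectrum of each $y_k$. Since $\vartheta'=Lg\vartheta$ and $|p_a|\le\varepsilon g$, equation (23) gives
$$
\frac d{dt}\sum_k(\vartheta y_k,y_k)\le-(cL-C)\,\varepsilon\sum_k\|\sqrt{g\vartheta}\,y_k\|^2+C_L\varepsilon^2\Delta^2+2\sum_k\big|(\mathcal N_k,\chi_k(\vartheta y_k))\big|, \tag{24}
$$
where $C$ is independent of $L$ and $M$. We fix $L$ with $cL\ge C+1$.

To bound the last term, divide $[0,t]$ into $O(\varepsilon^{-1/2})$ intervals $I$ of length at most $\varepsilon^{-3/2}$. Let $Y_I^2$ be the contribution of $I$ to $Y^2$. If $\tilde y$ is $y_k$ or $\chi_k(\vartheta y_k)$, then (23) implies
$$
\|\mathcal L\tilde y\|\lesssim_M\varepsilon^3+\varepsilon\sum_{k'\in\mathcal D}\|\sqrt g\,\chi_{k'}v_+\|,\qquad\text{so}\qquad\|\tilde y\|_I\lesssim_M\varepsilon^{3/2}+\varepsilon^{1/4}Y_I .
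$$
An almost free $f$ satisfies $\|f\|_I\lesssim_M\varepsilon^{3/2}$. Suppose that its spectrum lies near a point of $Z(k)$, and that $\|h\|\lesssim\Delta$. Lemma 2.2 and $\sum_IY_I\lesssim\varepsilon^{-1/4}Y$ yield
$$
\int_0^t|T(\bar{\tilde y},f,h)|\,dt'\lesssim_M\sum_I\varepsilon^{-3/4}\varepsilon^3\big(\varepsilon^{3/2}+\varepsilon^{1/4}Y_I\big)\lesssim_M\varepsilon^{13/4}. \tag{25}
$$
For small $\varepsilon$ this is at most $\varepsilon^3$. Integrating (24) proves the bound for $Y$.

By Lemma 4.2, $\mathcal F_3[ih_3\lambda_{\rm res}]$ is, up to $O(\varepsilon^2\Delta^2)$, a sum of forms $\operatorname{Re}T(\bar y_k,p,\bar y_{k^*})$ with smooth symbols. Split $p$ again. The part with $B_0$ is $O(\varepsilon^2\Delta^2)$, and the part with $z$ is covered by (25). After freezing, the part with $p_a$ is $O(\varepsilon\sum_k\|\sqrt g\,y_k\|^2+\varepsilon^2\Delta^2)$. The bound for $Y$ completes the proof. ∎

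**Proof of Theorem 1.1.** In the variables $v$, the packet $\Psi$ equals $(\varepsilon\mathbb 1_\delta(A\mathbf E)+\text{c.c.},0)$ up to $O(\varepsilon^{3/2})$ in $H^N$. In particular $\Delta(0)\lesssim\varepsilon^{3/2}$.

Let $[0,t_1]$ be the maximal subinterval of $[0,\tau_0\varepsilon^{-2}]$ on which (15) and $Y\le M\varepsilon^{3/2}$ hold. Here $Y=0$ if $k_0$ is stable. By Lemma 4.1, $p-\mathbb 1_\delta p_a$ is $O_M(\varepsilon^{3/2})$ in $L^2$ and in $W$. The numbers $\varepsilon^{-1/2}\|p_a\|$ and $\varepsilon^{-1}\|p_a\|_W$ are bounded by a fixed multiple of $C_0$. We may therefore choose $K$, independently of $M$, so that the first two inequalities in (15) are strict for small $\varepsilon$.

Lemmas 4.4 and 4.6 give
$$
\Delta(t)^2+Y(t)^2\le C_1\varepsilon^3+C_1\varepsilon^2\int_0^t\Delta^2\,dt',
$$
with $C_1$ independent of $M$. Choose $M^2=4C_1e^{C_1\tau_0}$, and then $\varepsilon_0$. By Gronwall's inequality the remaining inequalities are strict as well, so $t_1=\tau_0\varepsilon^{-2}$. Finally,
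$$
\|U-\Psi\|_{\mathcal H^N}\lesssim\Delta+\|p-p_a\|+\varepsilon^{1/2}\|\Theta\|_{L^\infty}.
$$
Lemma 4.1 now gives (8), and we let $\Lambda\to\infty$. ∎

## 5 The limits of the approximation

**Proof of Theorem 1.2 a).** Suppose that the error is $o(\varepsilon^{1/2})$ along a sequence $\varepsilon\to0$. Let $\phi$ be the right-moving free wave with
$$
\phi(x,0)=\varepsilon^{1/2}f(\varepsilon x)e^{ink_0x},\qquad \hat f\in C_c^\infty,\quad n\in\{0,2\}.
$$
Then $(v_+,\phi)=o(\varepsilon^{1/2})$ for all $t$. Up to a term whose Fourier transform is uniformly $o(\varepsilon)$, the first component of $\nabla H_{\ge3}(v)$ equals
$$
\varepsilon^2\big(\mu_+|A|^2+\mu_+'\operatorname{Re}(A^2\mathbf E^2)\big).
$$
The neglected term contributes $o(\varepsilon)\|\omega(D)\phi\|_W$ to $\frac d{dt}(v_+,\phi)$. Also $\mu_+,\mu'_+>0$ by Lemma 2.1.

If $\omega(2k_0)=2\omega_0$, take $n=2$, so that $\|\omega(D)\phi\|_W\lesssim\varepsilon^{1/2}$. Then, with $c\neq0$,
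$$
(v_+,\phi)\Big|_0^{s/\varepsilon}=c\,\varepsilon^{1/2}\int_0^s\!\!\int A_0^2(X)\,\bar f\big(X+(c_g-\omega'(2k_0))s'\big)\,dX\,ds'+o(\varepsilon^{1/2}).
$$
If $c_g=1$, take $n=0$, so that $\|\omega(D)\phi\|_W\lesssim\varepsilon^{3/2}$. Since $\omega(k)=k+O(k^3)$,
$$
(v_+,\phi)\Big|_0^{s/\varepsilon^2}=\mu_+\,\varepsilon^{1/2}\int_0^s\!\!\int|A|^2\,\bar f'\,dX\,d\tau+o(\varepsilon^{1/2}).
$$
In both cases the integral is non-zero for suitable $f$ and small $s>0$. This is a contradiction. ∎

**Proof of Theorem 1.2 b).** By Rolle's theorem and the sign of $\omega''$, the only positive zeros of $\omega(k)-\omega_0k/k_0$ are $k_0$ and $3k_0$. Thus $\omega(2k_0)\ne2\omega_0$ and $\omega(4k_0)\ne4\omega_0$. Also $c_g<1$, because Lemma 2.3 gives this inequality at the larger Bond number where $\omega(2k_0)=2\omega_0$.

Suppose that the error is $o(\varepsilon)$ along a sequence. Then Lemma 3.1 applies, with $\Delta=o(\varepsilon)$. Near the frequency $3k_0$ we have, up to terms whose Fourier transforms are uniformly $o(\varepsilon^2)$,
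$$
\mathcal Lv_+=-3i\omega_0\gamma\,p^3+2Q(P,R)_+,
$$
where
$$
\gamma=\tfrac16h_4(k_0,k_0,k_0,-3k_0)+\sum_jh_3(k_0,(2k_0,j),-3k_0)\,s'_j .
$$
The term $Q(P,R)$ is non-resonant there. Its normal form has Fourier transform $O(\varepsilon^{1/2}\Delta)$, and the new terms in (11) have Fourier transforms $O(\varepsilon^{3/2}\Delta)$.

Let $\phi$ be the free wave with $\phi(x,0)=\varepsilon f(\varepsilon^2x)e^{3ik_0x}$, where $\hat f\in C_c^\infty$ and $f(0)=1$. Then $\|\phi\|_W\lesssim\varepsilon$, and
$$
o(\varepsilon)=(v_+,\phi)\Big|_0^{s/\varepsilon^2}=-3i\omega_0\gamma\,\varepsilon\int_0^s\bar f\big((c_g-\omega'(3k_0))\tau\big)\int A^3\,dX\,d\tau+o(\varepsilon).
$$
For small $s>0$ this is a contradiction, provided that $\gamma\ne0$.

To show $\gamma>0$ we return to the variables $(\eta,u)$. With $w=G(0)\psi$, the quartic part of $H$ is, by [2],
$$
\tfrac12\int\big(\eta w\,G(0)(\eta w)+\eta^2u_xw\big)\,dx-\tfrac b8\int\eta_x^4\,dx .
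$$
Put $T_n=\tanh nk_0$ and $\sigma_n=n\omega_0/T_n$. Normalize the modes $k_0$ and $3k_0$ as $(1,\sigma_1)$ and $(1,\sigma_3)$. Then $\gamma$ is a positive multiple of $\gamma_4-3\,\mathbf f^T\mathsf L^{-1}\mathbf g$, where
$$
\gamma_4=9bk_0^4+k_0\omega_0^2\Big(24T_2-\frac3{T_1}-\frac{27}{T_3}\Big),\qquad 
\mathsf L=\begin{pmatrix}1+4bk_0^2&-\omega_0/k_0\\-\omega_0/k_0&T_2/(2k_0)\end{pmatrix},
$$
$$
\mathbf f=\begin{pmatrix}\sigma_1^2(1+T_1^2)\\2\sigma_1(1-T_1T_2)\end{pmatrix},\qquad
\mathbf g=\begin{pmatrix}\sigma_1\sigma_3(1-T_1T_3)\\\sigma_1(1+T_1T_2)+\sigma_3(1-T_2T_3)\end{pmatrix}.
$$
Here $\mathbf f$ and $\mathbf g$ are the two cubic symbols. The matrix $\mathsf L$ is the quadratic symbol of $H-(\omega_0/k_0)\int\eta u\,dx$ at $2k_0$. In the variables $v$ it is the diagonal matrix inverted in (16).

Since $bk_0^2=T_1^2/3$, we have $\det\mathsf L=-T_2T_1^4/(6k_0)$. So all entries of $-\mathsf L^{-1}$, $\mathbf f$ and $\mathbf g$ are positive. We keep only the product of the first entry of $\mathbf f$ with the second entry of $\mathbf g$. Using $T_2=2T_1/(1+T_1^2)$ and $\omega_0^2\ge k_0T_1$, we get
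$$
-3\,\mathbf f^T\mathsf L^{-1}\mathbf g\ge\frac{9\omega_0^4(1+T_1^2)^2}{T_1^8}\ge\frac{36k_0\omega_0^2}{T_1^5}>\frac{30k_0\omega_0^2}{T_1}\ge-\gamma_4 .\qquad∎
$$

**Proof of Theorem 1.2 c).** Choose $k_1\in\mathcal D$ and put $k_2=k_1^*$. The numbers $a_i=c_g-\omega'(k_i)$ and $\gamma_i=\omega(k_i)h_3(k_1,k_2,-k_0)$ are positive. Consider real solutions of
$$
\partial_sw_1-a_1\partial_Xw_1=\gamma_1A_0w_2,\qquad\partial_sw_2-a_2\partial_Xw_2=\gamma_2A_0w_1. \tag{26}
$$
If $k_1=k_2$, we restrict ourselves to $w_1=w_2$ and use only $i=1$ in the data below.

Suppose that the conclusion of Theorem 1.1 holds. Take $\hat w_i(\cdot,0)\in C_c^\infty$, with $\|w(0)\|$ equal to a small fixed number. Perturb the component $v_+$ of $\Psi(0)$ by
$$
\varepsilon^2e^{-i\pi/4}\sum_iw_i(\varepsilon x,0)e^{ik_ix}+\text{c.c.}
$$
For small $\varepsilon$, these data satisfy (7) with $\mathfrak m\le\varepsilon$. So (8) gives (15), and Lemmas 4.1 and 4.5 apply.

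Fix $s>0$. For $t\le s/\varepsilon$ we have $p_a=\varepsilon A_0(X)\mathbf E+o(\varepsilon)$ uniformly, and (23) becomes
$$
\mathcal Ly_k=\varepsilon A_0\mathbf E\,m_k(D)\bar y_{k^*}+o(\varepsilon^{5/2}).
$$
The functions $\varepsilon^2e^{-i\pi/4}w_i(X,\varepsilon t)e^{i(k_ix-\omega(k_i)t)}$ solve this system to the same accuracy. By Gronwall's inequality they differ from $y_{k_i}$ by $o(\varepsilon^{3/2})$. Letting $\varepsilon\to0$, we obtain from (8)
$$
\|w(s)\|\le C'\|w(0)\|\qquad\text{for all }s\ge0, \tag{27}
$$
with $C'$ independent of $s$ and $w$. By density, (27) holds for all data in $L^2$.

Let $A_n$ equal $A_0$ on $[-n,n]$ and zero elsewhere. With $A_n$ in place of $A_0$, system (26) has the stationary solution
$$
w_i=\sqrt{\gamma_i/a_i}\,\exp\Big(\Gamma\int_X^\infty A_n\Big),\qquad\Gamma=\sqrt{\gamma_1\gamma_2/(a_1a_2)} .
$$
Take its restriction to $[-n,n+\ell]$ as initial value, and let $s=\ell/\max a_i$. Both components travel to the left. So the solution stays stationary on $[-n,n]$ up to time $s$, and
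$$
w_1(s)=\sqrt{\gamma_1/a_1}\,e^{\Gamma\int A_n}\qquad\text{on }[-n-a_1s,-n].
$$
Since $A_0\ge A_n\ge0$, the Duhamel series shows that the solution of (26) with the same data is at least as large. Letting $\ell\to\infty$ in (27) gives $C'\gtrsim\exp(\Gamma\int_{-n}^nA_0)$. This is impossible for large $n$. ∎

**Proof of Theorem 1.2 d).** Perturb the component $v_+$ of $\Psi(0)$ by $\varepsilon^{5/2}f(\varepsilon^2x)$, where $f$ is real and small, $\hat f\in C_c^\infty$ and $f(0)\ne0$. Then (7) holds. Lemma 4.1 gives $p=p_a+O(\varepsilon^{3/2})$ and, uniformly,
$$
\Theta=\frac{\omega_0\mu_+}{c_g-1}\,\varepsilon^{1/2}\int_{\varepsilon X}^{\varepsilon X+(c_g-1)\tau}f(y)\,dy+O(\varepsilon).
$$
Since $\mu_+>0$, it follows that $\|p-\varepsilon A\mathbf E\|\ge c\,\varepsilon$ for a small fixed $\tau>0$. ∎

## References

[1] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$. *J. Amer. Math. Soc.* 16 (2003).

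[2] W. Craig, C. Sulem, Numerical simulation of gravity waves. *J. Comput. Phys.* 108 (1993).

[3] V. D. Djordjevic, L. G. Redekopp, On two-dimensional packets of capillary-gravity waves. *J. Fluid Mech.* 79 (1977).

[4] W.-P. Düll, Validity of the Nonlinear Schrödinger approximation for the two-dimensional water wave problem with and without surface tension in the arc length formulation. *Arch. Ration. Mech. Anal.* 239 (2021); arXiv:1907.03014.

[5] W.-P. Düll, G. Schneider, Justification of the nonlinear Schrödinger equation for a resonant Boussinesq model. *Indiana Univ. Math. J.* 55 (2006).

[6] W.-P. Düll, G. Schneider, C. E. Wayne, Justification of the Nonlinear Schrödinger equation for the evolution of gravity driven 2D surface water waves in a canal of finite depth. *Arch. Ration. Mech. Anal.* 220 (2016).

[7] T. Haas, G. Schneider, Failure of the $N$-wave interaction approximation without imposing periodic boundary conditions. CRC Preprint 2018/41, Karlsruhe Institute of Technology.

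[8] J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, Long time solutions for a Burgers–Hilbert equation via a modified energy method. *Proc. Amer. Math. Soc.* 143 (2015).

[9] M. Ifrim, D. Tataru, The NLS approximation for two dimensional deep gravity waves. *Sci. China Math.* 62 (2019); arXiv:1809.05060.

[10] T. Kato, On the Cauchy problem for the (generalized) Korteweg–de Vries equation. *Adv. Math. Suppl. Stud.* 8 (1983).

[11] D. J. Kaup, A. Reiman, A. Bers, Space-time evolution of nonlinear three-wave interactions I. *Rev. Mod. Phys.* 51 (1979).

[12] D. P. Nicholls, F. Reitich, A new approach to analyticity of Dirichlet–Neumann operators. *Proc. Roy. Soc. Edinburgh Sect. A* 131 (2001).

[13] F. Rousset, N. Tzvetkov, Transverse instability of the line solitary water-waves. *Invent. Math.* 184 (2011).

[14] G. Schneider, Justification and failure of the nonlinear Schrödinger equation in case of non-trivial quadratic resonances. *J. Differential Equations* 216 (2005).

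[15] G. Schneider, D. A. Sunny, D. Zimmermann, The NLS approximation makes wrong predictions for the water wave problem in case of small surface tension and spatially periodic boundary conditions. *J. Dynam. Differential Equations* 27 (2015).

[16] N. Totz, S. Wu, A rigorous justification of the modulation approximation to the 2D full water wave problem. *Comm. Math. Phys.* 310 (2012).

[17] V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid. *J. Appl. Mech. Tech. Phys.* 9 (1968).

[18] V. E. Zakharov, E. I. Schulman, On additional motion invariants of classical Hamiltonian wave systems. *Physica D* 29 (1988).
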